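# Barycenters and slice theorems for tame Fréchet Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for a proper action of a tame Fréchet Lie group to have a slice. A smooth action on a locally convex manifold has a slice if and only if it has a local transversal, of which no invariance is required. For tame actions this becomes a condition on the linearized action. A continuous action on a metrizable space has a topological slice if and only if the orbit space is locally metrizable. The stabilizer hypothesis, the invariant metrics and the local addition in the slice theorems of Diez and Rudolph are not needed. The main tool is an equivariant barycenter on the quotient of the group by a compact subgroup, which we construct by a Nash–Moser iteration. We also characterize the existence of tame linear slices and show that slices need not be linearizable.

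**Keywords:** slice theorem, proper action, tame Fréchet Lie group, barycenter, Nash–Moser iteration

**MSC:** 58B25 (22E65, 58C15, 58D19, 54H15)

## 1 Introduction

Palais [Pa61] proved that proper actions of finite-dimensional Lie groups have slices, both in the smooth and in the topological category. For infinite-dimensional groups, slices were first constructed for particular actions, such as those on Riemannian metrics [Eb70] and on connections [ACM89], and for elliptic actions on section spaces [Su84]. The most general results known to us are due to Diez and Rudolph [DR18], and later work such as [Di19, DR20] relies on them. Their general slice theorem [DR18, Theorem 3.5] provides a linear slice for a proper action under four assumptions:

- (i) the stabilizer is a principal Lie subgroup;
- (ii) the orbit is a submanifold with an invariant normal bundle;
- (iii) there is an equivariant local addition which restricts to a local diffeomorphism on this normal bundle;
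- (iv) the manifold and its tangent bundle carry invariant topological metrics.

Their theorem for tame actions [DR18, Theorem 3.28] retains (i). It obtains (iii) and (iv) by assuming an invariant graded Riemannian metric with a suitable exponential map.

Three difficulties arise when one tries to do without such invariant structures.

- The stabilizer is shown to be a Lie subgroup in [DR18, Lemma 2.11] only for locally exponential groups. This excludes diffeomorphism groups.
- In Fréchet spaces, an average of invertible operators close to the identity need not be invertible. So transversality may be lost when a chart or a gauge condition is averaged over the stabilizer.
- Palais' topological argument integrates over the whole group, which now has no Haar measure.

We overcome these difficulties for every tame Fréchet Lie group $G$. This class contains all Banach Lie groups, as well as the diffeomorphism groups and gauge groups over closed manifolds. For proper actions of $G$ we prove the following.

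1. Assumption (i) always holds (Proposition 3.2).
2. A smooth action on a locally convex manifold has a slice **if and only if** it has a transversal (Theorem 4.1). A transversal is a local product decomposition with no invariance property.
3. A tame action has a tame slice **if and only if** the linearized action satisfies a uniform transversality condition. It has a tame linear slice **if and only if** this condition can be met equivariantly under the stabilizer (Theorem 4.4).
4. A continuous action on a metrizable space has a topological slice **if and only if** the orbit space is locally metrizable (Theorem 4.6). In particular, the invariant metric on the manifold in (iv) suffices by itself.

For an arbitrary locally convex Lie group, an elementary argument shows that (iv) can be deleted from [DR18, Theorem 3.5] without changing the conclusion (Remark 2.4). We also extend the theorem on Fréchet representations of compact groups [DR18, Theorem 3.15] to Banach Lie groups acting on arbitrary manifolds (Corollary 4.5).

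In contrast to [DR18], we do not require that the fixed points of the stabilizer in a slice form a submanifold. This holds for linear slices, which are therefore slices in the full sense of [DR18]. In general it fails (Example 4.9). What survives is that every tame slice is locally an equivariant smooth retract of an open subset of a representation.

The new ingredient is Theorem 3.3, which assigns a barycenter, $G$-equivariantly, to each probability measure with small compact support on $G/K$, for $K$ compact. It plays the role of the Riemannian center of mass of Grove and Karcher [GK73]. We do not solve an equation for the center. Instead, we move all points of the support towards each other until they meet. Barycenters of this kind are known in nonpositive curvature [EH99]. Here the convergence comes from a variant of Hamilton's iteration for near-projections [Ha82, Section III.3], proved in Appendix A.

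## 2 Slices

Manifolds are Hausdorff and modeled on locally convex spaces, with the calculus of [Ne06].

### 2.1 Generalities on slices

Let a Lie group $G$ with Lie algebra $\mathfrak g$ act smoothly on $M$. We write $gx$ for the action and $\xi.x$, $g.v$ for its derivatives. Fix $m\in M$, let $K=G_m$ be its stabilizer, and put
$$Y=G/K,\qquad o=eK,\qquad \pi:G\to Y.$$
Local sections $\chi$ of $\pi$ are normalized by $\chi(o)=e$.

**Definition 2.1.** A submanifold $S\ni m$ is a *slice* if the following hold.

- (SL1) $KS=S$.
- (SL2) $gS\cap S\neq\emptyset$ implies $g\in K$.
- (SL3) $K$ is a principal Lie subgroup, that is, a Lie subgroup for which $\pi$ is a smooth principal bundle. Moreover, for some local section $\chi:W\to G$, the map $(w,s)\mapsto\chi(w)s$ is a diffeomorphism of $W\times S$ onto an open subset of $M$.

A submanifold through $m$ satisfying (SL3) is a *transversal*. A slice is *linear* if it is $K$-equivariantly diffeomorphic to an invariant open neighborhood of $0$ in a continuous representation of $K$, with $m$ corresponding to $0$. These objects are called *tame* if all spaces and maps involved, including the inverse diffeomorphisms, are tame.

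The additional condition (SL4) of [DR18] asks that the points of $S$ with the orbit type of $m$ form a closed submanifold. For compact $K$ these are the $K$-fixed points [DR18, Lemma 2.12], so (SL4) holds for linear slices.

### 2.2 Proper actions

An action is *proper* if preimages of compact sets under $(g,x)\mapsto(gx,x)$ are compact. We mostly need only a local version.

**Definition 2.2.** An action is *proper at $m$* if $K$ is compact and, for every neighborhood $N$ of $K$, there is a neighborhood $V$ of $m$ with $\{g: gV\cap V\neq\emptyset\}\subseteq N$.

A proper action on a first countable Hausdorff space is proper at every point. Indeed, the above map is then closed, so for open $N$ the image of $(G\setminus N)\times M$ misses a neighborhood of $(m,m)$. Note also that, for compact $K$, the $K$-invariant open neighborhoods of $m$ form a neighborhood basis.

The following is the familiar last step of the finite-dimensional proof.

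**Proposition 2.3.** *Let $G$ be any Lie group whose action is proper at $m$, and let $\Sigma$ be a $K$-invariant transversal. Then every sufficiently small $K$-invariant open neighborhood $S$ of $m$ in $\Sigma$ is a slice.*

*Proof.* Only (SL2) needs proof. Take $S\subseteq V$, where $V$ corresponds to $N=\chi(W)K$. If $s,gs\in S$, then $g=\chi(w)k$, and so $\chi(w)(ks)=\chi(o)(gs)$. Since $ks\in\Sigma$, (SL3) gives $w=o$. ∎

**Remark 2.4.** Assume (i)–(iii) of the introduction. Let $\eta$ be the local addition and $Z$ the normal space at $m$. As in the proof of [DR18, Lemma 3.8], the map $(w,z)\mapsto\eta(\chi(w).z)=\chi(w)\eta(z)$ is a local diffeomorphism at $(o,0)$. Hence $\eta$ maps a small invariant neighborhood of $0$ in $Z$ onto an invariant transversal. If the action is proper at $m$, Proposition 2.3 yields a linear slice without using (iv).

## 3 Barycenters

We use the tame category of [Ha82, Part II]. The letter $C$ denotes constants, which may depend on the indices of the seminorms. We need four standard tools.

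**Smoothing operators.** A tame space has linear operators $\mathcal S_\theta$, $\theta\ge1$, such that for some $d$ and all $n\ge d$, $k\ge0$,
$$\|\mathcal S_\theta x\|_{n+k}\le C\theta^{k+d}\|x\|_n,\qquad \|x-\mathcal S_\theta x\|_n\le C\theta^{-k}\|x\|_{n+k+d}.\tag{3.1}$$
They come from truncation in a sequence space $\Sigma(B)$ containing the given space as a tame direct summand. Throughout, $\theta_j=2^{(3/2)^j}$.

**The Nash–Moser theorem** [Ha82, Theorem III.1.1.1]. Suppose that the derivative of a tame smooth map between open subsets of tame spaces is everywhere invertible, with a tame smooth family of inverses. Then the map is locally a tame diffeomorphism.

**Implicit functions** [Gl06, Theorem 2.3]. Let $P$ be a manifold and $B$ a Banach space. Let $F$ be a smooth $B$-valued map near $(p,0)\in P\times B$ with $F(p,0)=0$ and $\partial_2F(p,0)$ invertible. Then $F^{-1}(0)$ is, near $(p,0)$, the graph of a smooth map into $B$. For tame $P$ this map is tame smooth, because continuous maps into Banach spaces are locally bounded.

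**Function spaces.** For $\Omega$ compact and $X$ tame, $C(\Omega,X)$ with the supremum seminorms is tame, since $C(\Omega,\Sigma(B))=\Sigma(C(\Omega,B))$. Composition $f\mapsto F\circ f$ with a tame smooth map is tame smooth: its derivatives are compositions with those of $F$, and finitely many local tame estimates cover $f(\Omega)$. Likewise, if $\Omega$ is a compact manifold, a (tame) smooth map $P\times\Omega\to X$ induces a (tame) smooth map $P\to C(\Omega,X)$. Integration is tame linear. Hence Taylor remainders and Haar averages of tame smooth maps are tame smooth.

In this section $G$ is a tame Fréchet Lie group. We identify a neighborhood of $e$ with a neighborhood of $0$ in $\mathfrak g$ by a tame chart.

### 3.1 Compact subgroups

The first lemma is a direct application of the Nash–Moser theorem and may well be known.

**Lemma 3.1.** *For $\xi$ near $0$ in $C([0,1],\mathfrak g)$, the problem $\gamma^{-1}\gamma'=\xi$, $\gamma(0)=e$ has a unique $C^1$ solution, the evolution of $\xi$. It depends tame smoothly on $\xi$, and its variation $\dot\gamma$ in the direction $\zeta$ satisfies*
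$$\dot\gamma(t)\gamma(t)^{-1}=\int_0^t\operatorname{Ad}_{\gamma(t')}\zeta(t')\,dt'.\tag{3.2}$$

*Proof.* The $C^1$ paths in $\mathfrak g$ starting at $0$ form a tame space, isomorphic to $C([0,1],\mathfrak g)$ by differentiation. Near $0$, the map $\gamma\mapsto\gamma^{-1}\gamma'$ is tame smooth. Its derivative sends $\dot\gamma$ to $\operatorname{Ad}_{\gamma^{-1}}(\dot\gamma\gamma^{-1})'$, and (3.2) defines the inverse. By the chain rule, both $\dot\gamma$ and its $t$-derivative are tame smooth functions of $(\gamma,\zeta)$. So the Nash–Moser theorem applies. For two solutions, $\gamma_1\gamma_2^{-1}$ has derivative zero, which gives uniqueness. ∎

**Proposition 3.2.** *Let $K\subseteq G$ be a compact subgroup.*

1. *$K$ is a finite-dimensional principal Lie subgroup, $Y=G/K$ is a tame $G$-manifold, and $\pi$ has a tame smooth local section.*
2. *For every smooth local section $\chi:W\to G$, after shrinking $W$, the map $(k,w)\mapsto k\chi(w)$ is a diffeomorphism of $K\times W$ onto an open subset of $G$.*
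3. *If $K=G_m$ for a smooth action, then its Lie algebra is $\mathfrak k=\{\xi:\xi.m=0\}$.*

The proof adapts the small-subgroup argument of Bochner and Montgomery [BM46] and Glöckner's passage from Hölder continuity to smoothness [Gl05].

*Proof.* In the chart, $xy-x-y$ vanishes for $x=0$ and for $y=0$. So for each $n$ there is $n'$ such that, near $0$,
$$\|xy-x-y\|_n\le C\|x\|_{n'}\|y\|_{n'}.\tag{3.3}$$
By (3.1), $\|x\|_n\le C\theta^n\|x\|_d+C\theta^{-k}\|x\|_{n+k+d}$ for $n\ge d$. Optimizing $\theta$ shows that on every bounded set
$$\|x\|_n\le C\|x\|_d^{\alpha}\qquad\text{for all }n\text{ and }0<\alpha<1.\tag{3.4}$$
Apply this to a compact neighborhood of $e$ in $K$. On a smaller such neighborhood we get $\|x^2-2x\|_d\le C\|x\|_d^{3/2}$, and hence
$$\|x^2\|_d\ge2^{9/10}\|x\|_d.\tag{3.5}$$
This neighborhood is bounded, so it contains no nontrivial subgroup. By the Peter–Weyl theorem, the topological group $K$ is a compact Lie group.

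Let $c$ be a continuous one-parameter subgroup of $K$. Iterating (3.5) gives $\|c(t)\|_d=O(|t|^{9/10})$. By (3.4), $c(t)=O(|t|^{3/4})$ in every seminorm. By (3.3),
$$c(t+t')-c(t)-c(t')=O\big((|t|+|t'|)^{3/2}\big)$$
in every seminorm. Therefore $v(t)=\lim_j2^jc(2^{-j}t)$ exists, is additive, and satisfies $c(t)-v(t)=O(|t|^{3/2})$. Being continuous at $0$, it has the form $v(t)=t\xi$. Thus $c$ is differentiable at $0$. It follows that $c'=c.\xi$ everywhere, so $c$ is smooth, and $c$ is constant if $\xi=0$. Canonical coordinates of the second kind now show that $K\to G$ is smooth with injective derivative.

Choose a continuous projection $p:\mathfrak g\to\mathfrak k$. It is tame, so $\ker p$ is a tame space. For $g$ near $e$, the equation $p(gk^{-1})=0$ determines $k\in K$ near $e$ as a tame smooth implicit function of $g$. So, for a small open neighborhood $T$ of $0$ in $\ker p$, multiplication $T\times K\to G$ is a local tame diffeomorphism along $T\times\{e\}$. By right translation, it is one everywhere. It is injective once $T^{-1}T\cap K$ is small. The translates of $T$ give tame charts of $Y$ and tame sections, which proves (1).

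For (2), put
$$\tau(g)=\chi(\pi(g))^{-1}g\in K\tag{3.6}$$
and argue in the same way with the equation $\tau(k^{-1}g)=e$ and left translations.

For (3), let $\xi$ be small with $\xi.m=0$. The evolution $\gamma$ of the constant path $\xi$ satisfies $(\gamma m)'=0$. So it lies in $K$, and $\xi\in\mathfrak k$. The other inclusion is clear. ∎

### 3.2 Construction of the barycenter

All measures are Radon probability measures. For a positive function $h$, put $\mu^h=h\mu/\int h\,d\mu$.

**Theorem 3.3 (Barycenter theorem).** *Let $K\subseteq G$ be a compact subgroup. There are an open neighborhood $W_0$ of $o$ in $Y=G/K$ and a $G$-equivariant $Y$-valued map $b$, defined on the measures whose support is a compact subset of a translate of $W_0$, with the following properties.*

- *(B1) $b(\delta_o)=o$.*
- *(B2) For each compact $Y'\subseteq W_0$, the map $b$ is weakly continuous on the measures supported in $Y'$.*
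- *(B3) For each compact metrizable space $\Omega$ with a measure $\mu$, the map $(f,h)\mapsto b(f_*\mu^h)$ is tame smooth near the constant pair $(o,1)$ in $C(\Omega,W_0)\times C(\Omega,\mathbb R)$.*

*Proof.* **The recursion.** Let $\chi$ be a tame section, viewed in the chart as a map into $\mathfrak g$. On a $K$-invariant neighborhood of $o$, put
$$\lambda(y)=\int_K\operatorname{Ad}_k\chi(k^{-1}y)\,dk.$$
Then $\lambda$ is tame smooth and $K$-equivariant, $\lambda(o)=0$, and $T_e\pi\circ T_o\lambda=\mathrm{id}$.

By compactness, the operators $\operatorname{Ad}_k$, $k\in K$, satisfy a uniform tame estimate. Hence the averages $\int_K\operatorname{Ad}_k\mathcal S_\theta\operatorname{Ad}_k^{-1}dk$ satisfy (3.1) with a larger $d$. We may thus assume that the smoothing operators on $\mathfrak g$ commute with $\operatorname{Ad}_K$. We also take the neighborhood in Lemma 3.1 to be $\operatorname{Ad}_K$-invariant.

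Let $\Omega$ be compact, $\mu$ a measure on $\Omega$, and $a:\Omega\to G$ continuous. For $\xi\in C(\Omega\times[0,1],\mathfrak g)$, let $\gamma_\omega$ be the evolution of $\xi(\omega,\cdot)$. Whenever the expressions are defined, set
$$g_\omega=a(\omega)\gamma_\omega(1),\qquad y_\omega=g_\omega o,\qquad v_\omega=\int\lambda(g_\omega^{-1}y_{\omega'})\,d\mu(\omega'),$$
$$E(\xi)(\omega,t)=\operatorname{Ad}_{\gamma_\omega(t)^{-1}\gamma_\omega(1)}v_\omega .$$
With $\mathcal S_\theta$ acting pointwise, consider
$$\xi_0=0,\qquad \xi_{j+1}=\xi_j+\mathcal S_{\theta_j}E(\xi_j).\tag{3.7}$$

**Invariance.** Induction on $j$ gives three facts.

- Replacing $a$ by $ua$, with $u\in G$, leaves $\xi_j$ unchanged and replaces $y_\omega$ by $uy_\omega$.
- Replacing $a$ by $ak$, with $k:\Omega\to K$ continuous, replaces $\xi_j,\gamma,g,v$ by $\operatorname{Ad}_k^{-1}\xi_j$, $k^{-1}\gamma k$, $gk$, $\operatorname{Ad}_k^{-1}v$. So $y_\omega$ is unchanged.
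- The recursion is compatible with restriction to $\operatorname{supp}\mu$. If $a=a'\circ\varphi$ for a continuous surjection $\varphi$, it is the pullback of the recursion for $(a',\varphi_*\mu)$.

Let $\nu$ be a measure on $Y$ with compact support, over which $\pi$ has a continuous section $a$. Run (3.7) with $\Omega=\operatorname{supp}\nu$ and $\mu=\nu$. If it is defined for all $j$ and the points $y_\omega$ converge to a common limit, call this limit $b(\nu)$. By the three facts, $b(\nu)$ is independent of the section and is $G$-equivariant. Moreover, it can be computed from any $(\Omega,a,\mu)$ with $(\pi\circ a)_*\mu=\nu$.

**Convergence.** Identify a neighborhood of $o$ with a convex neighborhood of $0$ in the model space $\mathfrak m$ of $Y$. Fix a compact metrizable $\Omega$, and let $\Lambda$ be the weakly compact space of measures on $\Omega$. We treat all measures at once, using the variable
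$$x=(f,h,\xi)\in C(\Omega,\mathfrak m)\times C(\Omega,\mathbb R)\times C(\Omega\times\Lambda\times[0,1],\mathfrak g)$$
near $(o,1,0)$. For each $\mu\in\Lambda$, form the above quantities from $a=\chi\circ f$, the measure $\mu^h$ and $\xi(\cdot,\mu,\cdot)$. Put
$$\Phi(x)(\omega,\omega',\mu)=y_{\omega',\mu}-y_{\omega,\mu}.$$
Integration over $\omega'$ against $\mu$ is a tame linear map $C(\Omega^2\times\Lambda,X)\to C(\Omega\times\Lambda,X)$ for every tame space $X$. So $\Phi$ and $E$ are tame smooth.

We check the hypothesis of Proposition A.1. Since $\lambda(g^{-1}y')$ vanishes at $y'=go$, it equals $A(g,y')(y'-go)$ for a tame smooth family $A$ of linear maps. Consequently
$$(0,0,E)=\Gamma(x)\Phi(x)$$
for a tame smooth family $\Gamma$ of linear maps.

By (3.2), varying $\xi$ in the direction $E$ gives $\dot\gamma_\omega(1)=\gamma_\omega(1).v_\omega$. Suppressing the index $\mu$, we obtain
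$$\dot y_\omega=\int g_\omega.T_e\pi\big(\lambda(g_\omega^{-1}y_{\omega'})\big)\,d\mu^h(\omega').$$
As a function of $y_{\omega'}$, the integrand vanishes at $y_\omega$, and its derivative there is the identity. Taylor's formula gives
$$\dot y_\omega=\int y_{\omega'}\,d\mu^h(\omega')-y_\omega+Q_0(x)\big(\Phi(x),\Phi(x)\big)(\omega),$$
where $Q_0$ is a tame smooth family of bilinear maps. The first term is independent of $\omega$ and cancels in $\dot y_{\omega'}-\dot y_\omega$. Thus
$$D\Phi(x)\Gamma(x)\Phi(x)=-\Phi(x)+Q(x)\big(\Phi(x),\Phi(x)\big)$$
with $Q$ of the same kind as $Q_0$.

Now $\Phi(o,1,0)=0$, and the iteration of Proposition A.1 starting at $(f,h,0)$ is (3.7) for each $\mu$. So, for $(f,h)$ near $(o,1)$, it converges to a zero of $\Phi$ which depends tame smoothly on $(f,h)$. At a zero of $\Phi$, the point $y_{\omega,\mu}$ is independent of $\omega$. Hence $b(f_*\mu^h)$ exists, is continuous in $\mu$, and is tame smooth in $(f,h)$. This gives (B1) and (B3).

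Finally, let $\Omega$ be the Cantor set. Choose $W_0$ so that the above applies to $(f,1)$ whenever $f(\Omega)\subseteq W_0$. Every nonempty compact $Y'\subseteq W_0$ is of the form $f(\Omega)$. The map $f_*$ from $\Lambda$ to the measures on $Y'$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map. So $b$ is defined on all these measures and satisfies (B2). ∎

## 4 Slice theorem

### 4.1 General slice theorem

**Theorem 4.1 (General slice theorem).** *Let a tame Fréchet Lie group $G$ act smoothly on a locally convex manifold $M$, properly at $m$. There is a slice at $m$ if and only if there is a transversal $\Sigma$ at $m$. The slice can be chosen diffeomorphic to a neighborhood of $m$ in $\Sigma$, and tame if the action and the transversal are tame.*

Every slice is a transversal. For the converse, consider the group elements near $K$ that carry some point of $\Sigma$ to a given point $x$. They form a compact manifold with a natural measure, which depends equivariantly on $x$. The slice consists of those $x$ for which the image of this measure in $G/K$ has barycenter $o$. The next two lemmas carry this out and together prove the theorem. In the tame case, all smooth maps constructed in their proofs are tame smooth.

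**Lemma 4.2.** *Given a transversal $\Sigma$, there are a $K$-invariant open neighborhood $V$ of $m$ and a smooth map $\rho:V\to Y$ such that $\rho(m)=o$ and $\rho(ux)=u\rho(x)$ whenever $u\in G$ and $x,ux\in V$.*

*Proof.* Let $\chi:W\to G$ be as in (SL3), and define $F$ near $m$ by $F(\chi(w)\sigma)=w$ for $\sigma\in\Sigma$. Shrink $W$ as in Proposition 3.2(2), and put $N=K\chi(W)$. For $x$ near $m$, define
$$a_x:K\to N,\qquad a_x(k)=k\,\chi\big(F(k^{-1}x)\big).$$
In the coordinates $N\cong K\times W$ this is a graph, hence an embedding, and $a_m(k)=k$. The condition $(k\chi(w))^{-1}x\in\Sigma$ is equivalent to $w=F(k^{-1}x)$. So the image of $a_x$ is
$$A_x=\{g\in N: g^{-1}x\in\Sigma\}.\tag{4.1}$$

Since $K$ is compact, it has a symmetric open neighborhood $N_1$ with $N_1N_1\subseteq N$. Choose $V$ so small that $A_x\subseteq N_1$ for $x\in V$, and that $uV\cap V\ne\emptyset$ implies $u\in N_1$. For $x,ux\in V$, (4.1) gives $uA_x\subseteq A_{ux}$. By symmetry,
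$$A_{ux}=uA_x.\tag{4.2}$$

Pull back a volume form on $\mathfrak k$ by a projection $\mathfrak g\to\mathfrak k$, and extend it to a left-invariant form $\alpha$ on $G$. Normalize it so that $|\alpha|$ induces the Haar measure $dk$ on $K$. For finite $K$, this is the normalized counting measure. Write $|a_x^*\alpha|=h_x\,dk$. Then $h_m=1$. So, after shrinking $V$, the function $h_x(k)$ is positive and smooth in $(x,k)$.

Put $f_x=\pi\circ a_x$ and
$$\nu_x=(f_x)_*(dk)^{h_x}.$$
This is the image under $\pi$ of the normalized measure induced by $|\alpha|$ on $A_x$. By (4.2) and left invariance of $\alpha$, we have $\nu_{ux}=u_*\nu_x$.

The map $x\mapsto(f_x,h_x)$ is smooth and sends $m$ to $(o,1)$. After shrinking $V$ once more, Theorem 3.3 shows that $\rho(x)=b(\nu_x)$ has the required properties. ∎

**Lemma 4.3.** *Every sufficiently small $K$-invariant open neighborhood $S$ of $m$ in $\rho^{-1}(o)$ is a slice, and is diffeomorphic to an open subset of $\Sigma$.*

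*Proof.* Equivariance of $\rho$ gives (SL1) and (SL2). Near $m$, the smooth map
$$\Pi(x)=\chi(\rho(x))^{-1}x$$
takes values in $\rho^{-1}(o)$. We invert its restriction to $\Sigma$, which is a finite-dimensional problem.

With $\tau$ as in (3.6), consider the equation
$$\tau\big(a_x(k)^{-1}\big)=e$$
for $(x,k)$ near $(m,e)$ in $M\times K$. At $x=m$, its left side is $k^{-1}$. So it has a unique solution $k(x)$ near $e$, and this solution is smooth in $x$. Put $\psi(x)=a_x(k(x))^{-1}x$. This is a smooth map into $\Sigma$.

Let $s\in\rho^{-1}(o)$ be near $m$, and put $a=a_s(k(s))$. Then $\rho(\psi(s))=a^{-1}o$ and $\chi(a^{-1}o)=a^{-1}$. Hence $\Pi(\psi(s))=s$.

Conversely, let $\sigma\in\Sigma$ be near $m$. Put $a=\chi(\rho(\sigma))^{-1}$ and $s=a\sigma=\Pi(\sigma)$. By (4.1), $a=a_s(k)$ for some $k$, and $k$ is near $e$ because $a$ is. Since $\tau(a^{-1})=e$, we get $k=k(s)$. Hence $\psi(\Pi(\sigma))=\sigma$.

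It follows that
$$\Psi(w,\sigma)=\chi(w)\Pi(\sigma)$$
is a diffeomorphism from a neighborhood of $(o,m)$ in $W\times\Sigma$ onto a neighborhood of $m$. Its inverse is $x\mapsto(\rho(x),\psi(\Pi(x)))$. Near $m$, it maps $\{o\}\times\Sigma$ onto $\rho^{-1}(o)$. So $S$ is a submanifold and satisfies (SL3). ∎

### 4.2 Slice theorem for tame Fréchet actions

Let the action be tame. Consider a tame smooth map $\iota:B\to M$ with $\iota(0)=m$, where $B$ is an open neighborhood of $0$ in a tame space $Z$. We call $\iota$ *uniformly transverse* if, for some closed complement $\mathfrak m$ of $\mathfrak k$ in $\mathfrak g$, the maps
$$L_z:\mathfrak m\times Z\to T_{\iota(z)}M,\qquad L_z(\xi,u)=\xi.\iota(z)+T_z\iota(u)$$
are invertible for $z$ near $0$, with a tame smooth family of inverses. This is a version of the uniform tame regularity of [DR20, Section 2.1].

**Theorem 4.4 (Tame slice theorem).** *Let a tame Fréchet Lie group action be proper at $m$.*

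1. *There is a tame slice at $m$ if and only if there is a uniformly transverse map $\iota$.*
2. *There is a tame linear slice at $m$ if and only if $\iota$ can be chosen equivariant for a continuous representation of $K$ on $Z$.*
3. *Every tame slice, after shrinking, embeds equivariantly in a continuous representation of $K$ on a tame space, as the image of an equivariant tame smooth retraction of an invariant open set.*

*Proof.* Given a tame slice, let $\iota$ be the inverse of a chart of it, chosen equivariant in the linear case. With $\mathfrak m=\operatorname{im}T_o\chi$, the map $L_z$ is the derivative at $(o,z)$ of the tame diffeomorphism in (SL3). This proves necessity in (1) and (2).

Conversely, let $\iota$ be uniformly transverse. Take a tame section $\chi$ from Proposition 3.2 and put $\Theta(w,z)=\chi(w)\iota(z)$. Then
$$\chi(w)^{-1}.T_{(w,z)}\Theta(\dot w,u)=\omega.\iota(z)+T_z\iota(u),\qquad \omega=\chi(w)^{-1}.T_w\chi(\dot w)\in\mathfrak g.$$
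We have $T_e\pi(\omega)=\chi(w)^{-1}.\dot w$. So $\dot w$ and the $\mathfrak m$-component $\xi$ of $\omega$ determine each other through tame smooth families of isomorphisms.

Write $\omega=\xi+\beta_w(\xi,u)$, where $\beta_w:\mathfrak m\times Z\to\mathfrak k$ is linear and does not depend on $u$. Define
$$J_z:\mathfrak k\to\mathfrak m\times Z,\qquad J_z\zeta=L_z^{-1}(\zeta.\iota(z)).$$
Up to the above isomorphisms, the derivative of $\Theta$ is $L_z(1+J_z\beta_w)$. Since $J_0=0$ and $\mathfrak k$ is finite-dimensional, $1+\beta_wJ_z$ is invertible near $(o,0)$. Therefore
$$(1+J_z\beta_w)^{-1}=1-J_z(1+\beta_wJ_z)^{-1}\beta_w$$
exists and is a tame smooth family.

By the Nash–Moser theorem, $\iota$ maps a small neighborhood of $0$ diffeomorphically onto a tame transversal. Now (1) follows from Theorem 4.1, and (2) from Proposition 2.3.

For (3), shrink the slice and identify it with an open subset of a tame space $Z$. Let $B$ be a $K$-invariant open neighborhood of $m$ contained in a convex open subset of the slice. Let $K$ act on $C(K,Z)$ by $(uf)(k)=f(u^{-1}k)$. For $f\in C(K,B)$, put
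$$\Phi(f)(k,l)=(k^{-1}l)f(l)-f(k),\qquad (\Gamma\phi)(k)=\int_K\phi(k,l)\,dl.$$
The zero set of $\Phi$ is the image of $B$ under the equivariant embedding $s\mapsto(k\mapsto k^{-1}s)$. Evaluation at $e$ is a left inverse of this embedding.

Abbreviate $\phi=\Phi(f)$. Taylor expansion of the action of $k^{-1}l$ at $f(l)$ gives
$$(k^{-1}l).\phi(l,l')=\phi(k,l')-\phi(k,l)+\text{a term quadratic in }\phi(l,l').$$
Subtract $\phi(k,l')$ and integrate over $l'$. The result is identity (A.1). With pointwise smoothing operators, the iteration of Proposition A.1 commutes with $K$. Its limit is the required retraction. ∎

Parts (1) and (2) replace both the stabilizer hypothesis and the Riemannian hypothesis of [DR18, Theorem 3.28] by conditions that are also necessary.

### 4.3 Slice theorem for Banach Lie groups

**Corollary 4.5.** *Let a Banach Lie group act smoothly on a locally convex manifold, properly at $m$. There is a slice at $m$ if and only if the map $\mathfrak g/\mathfrak k\to T_mM$ has a continuous linear left inverse. This always holds if $\dim G<\infty$. If, in addition, $K$ acts linearly in some chart centered at $m$, the slice can be chosen linear.*

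*Proof.* Necessity follows by differentiating (SL3). Conversely, let $P$ be a left inverse. Let $\varphi$ be a chart centered at $m$ with values in $T_mM$ and $T_m\varphi=\mathrm{id}$. Consider the equation
$$P\varphi(\chi(w)^{-1}x)=0.$$
Its $w$-derivative at $(o,m)$ is $-\mathrm{id}$ on the Banach space $\mathfrak g/\mathfrak k$. So it determines $w$ as a smooth implicit function of $x$. Hence a neighborhood of $m$ in $\varphi^{-1}(\ker P)$ is a transversal, and Theorem 4.1 applies.

If $\dim G<\infty$, then $P$ exists by the Hahn–Banach theorem. If $\varphi$ is equivariant, average $P$ over $K$. The average is continuous because $K$ acts equicontinuously. The transversal can then be taken invariant, and Proposition 2.3 gives a linear slice. ∎

### 4.4 Slice theorem for continuous actions

A *topological slice* at $m$ is a set $S=\rho^{-1}(o)$, where $\rho:U\to G/K$ is a continuous equivariant map on an invariant open neighborhood of $m$, with $\rho(m)=o$. Since $\pi$ has local sections, $S$ satisfies (SL1)–(SL3) with "homeomorphism" in place of "diffeomorphism".

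**Theorem 4.6 (Topological slice theorem).** *Let a tame Fréchet Lie group $G$ act continuously and properly on a metrizable space $X$. There is a topological slice at $m$ if and only if the orbit of $m$ has a metrizable neighborhood in $X/G$. In particular, if $X$ has a compatible invariant metric, there is a topological slice at every point.*

We first construct an equivariant map into the convex set of measures on $Y$, and then apply the barycenter. The successive approximation is modeled on Michael's selection theorem [Mi56] and its measure-theoretic treatment in [RSS93].

**Lemma 4.7.** *The space $Y=G/K$ has a complete compatible $G$-invariant metric $d_Y\le1$.*

*Proof.* Take a left-invariant compatible metric on $G$ bounded by $1$, which exists by the Birkhoff–Kakutani theorem. Let $d_Y$ be the Hausdorff distance between cosets.

Let $(y_i)$ be a Cauchy sequence. After translating and discarding finitely many terms, it lies in an arbitrarily small neighborhood of $o$. In a tame chart centered at $o$, the tame estimate for the $q$-derivative of $\chi(y)q$ gives
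$$\|\chi(y)q-y\|_n\le C(1+\|y\|_{n+r})\|q\|_{n+r}$$
for some $r$, all $n$, and all $y,q$ in a fixed neighborhood of $o$. Apply this to $y=y_i$ and $q=\chi(y_i)^{-1}y_l$, which tends to $o$ as $i,l\to\infty$. Fixing a large $i$ for each $n$ shows that $(y_l)$ is bounded in every seminorm. The same estimate then shows that it is Cauchy in the model space. So it converges. ∎

*Proof of Theorem 4.6.* If a topological slice exists, then $U/G\cong S/K$, which is metrizable because $K$ is compact. If $X$ has an invariant metric, the distance between the closed orbits metrizes $X/G$. It remains to construct a slice when $X/G$ is metrizable near the orbit of $m$.

Let $\Delta_1$ be the Kantorovich distance between measures on $(Y,d_Y)$. It is convex and complete, and it metrizes weak convergence [Du02, Chapter 11]. (A sequence of Radon measures lives on a closed separable subspace, so the separable theory suffices.) For compactly supported measures, let $\Delta$ be the maximum of $\Delta_1$ and the Hausdorff distance of the supports. Both distances are $G$-invariant, and $g\mapsto g_*\nu$ is $\Delta$-continuous.

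An *$\varepsilon$-field* on an invariant open set $O$ is an equivariant map $\nu$ from $O$ to the compactly supported measures, such that each point has a neighborhood whose image has $\Delta$-diameter at most $\varepsilon$. Continuity is not required.

**Local fields.** Let $x_0\in X$, and let $\nu_0$ be a compactly supported $G_{x_0}$-invariant measure. We claim that, for every sufficiently small open $V\ni x_0$, there is an $\varepsilon$-field $\nu$ on $GV$ with
$$\Delta(\nu(x),\nu_0)\le\varepsilon/2\qquad(x\in V).$$

The set $N=\{g:\Delta(g_*\nu_0,\nu_0)<\varepsilon/2\}$ is a neighborhood of $G_{x_0}$. Take $V$ as in Definition 2.2. In each orbit meeting $V$, choose a point $x\in V$ and put
$$\nu(gx)=\int_{G_x}(gk)_*\nu_0\,dk.$$
This is well defined and equivariant. If $gx\in V$, then $gk\in N$ for all $k\in G_x$. The claim follows.

**Gluing.** Choose $\varepsilon_0$ so that the closed ball of radius $5\varepsilon_0$ about $o$ lies in $W_0$, and put $\varepsilon_n=2^{-n}\varepsilon_0$. Apply the claim to $m$, $\delta_o$ and $\varepsilon_0$. We get a field on $U=GV$, and we may assume that $U/G$ is metrizable.

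We construct, for each level $n$, a locally finite invariant partition of unity $(\varphi_\alpha)$ on $U$, together with $\varepsilon_n$-fields $\nu_\alpha$ on sets $O_\alpha\supseteq\operatorname{supp}\varphi_\alpha$. Level $0$ consists of the function $1$ and the field just obtained.

Let $\alpha$ have level $n$. Apply the claim at each $x_0\in O_\alpha$ with $\nu_0=\nu_\alpha(x_0)$. This gives $\varepsilon_{n+1}$-fields $\nu_\beta$ on sets $O_\beta$ with union $O_\alpha$, such that
$$\Delta(\nu_\alpha,\nu_\beta)\le2\varepsilon_n\quad\text{on }O_\beta.\tag{4.3}$$
Take a locally finite partition of unity on $U/G$ subordinate to the cover given by the sets $O_\beta$ and $U\setminus\operatorname{supp}\varphi_\alpha$. Multiplying it by $\varphi_\alpha$ gives a decomposition $\varphi_\alpha=\sum_\beta\varphi_\beta$. These functions, for all $\alpha$, form level $n+1$.

Put $\mu_n(x)=\sum\varphi_\alpha(x)\nu_\alpha(x)$, summed over level $n$. By convexity,
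$$\Delta_1(\mu_n(x),\mu_{n+1}(x))\le2\varepsilon_n,\qquad \limsup_{x'\to x}\Delta_1(\mu_n(x'),\mu_n(x))\le\varepsilon_n.$$
So $\mu_n$ converges uniformly to a weakly continuous equivariant map $\mu$ on $U$.

**Supports.** Let $L\subseteq V$ be compact. Let $Y_n$ be the union of the sets $\operatorname{supp}\nu_\alpha(x)$, for $\alpha$ of level $n$ and $x\in L\cap\operatorname{supp}\varphi_\alpha$. By local finiteness and the definition of a field, $Y_n$ lies within $\varepsilon_n$ of a compact set. By (4.3), $Y_{n+1}$ lies within $2\varepsilon_n$ of $Y_n$. Hence
$$Y'=\{y: d_Y(y,Y_n)\le4\varepsilon_n\text{ for all }n\}$$
is closed and totally bounded, and it supports $\mu(x)$ for every $x\in L$. It is compact by Lemma 4.7, and it lies in $W_0$.

Thus $\rho=b\circ\mu$ is defined and equivariant on $U$. By (B2), it is continuous on compact subsets of $V$. Since $V$ is metrizable, it is continuous on $V$, and hence on $U$.

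Finally, $\rho(m)=uK$ is fixed by $K$, so $u^{-1}Ku\subseteq K$. Equality holds, because both compact Lie groups have the same dimension and the same number of components. Composing $\rho$ with the equivariant homeomorphism $gK\mapsto gu^{-1}K$ gives $\rho(m)=o$. ∎

For instance, suppose that a closed subgroup $G$ of a metrizable group $H$ is a tame Fréchet Lie group. Left multiplication by $G$ is free and proper, and it preserves a left-invariant metric. So $H\to G\backslash H$ is a locally trivial principal bundle. For compact Lie groups $G$ this is Gleason's theorem [Gle50], and for Fréchet spaces $G$ it goes back to Michael [Mi59].

### 4.5 Sharpness

Both examples below are built on the smooth retract of varying dimension of Hofer, Wysocki and Zehnder [HWZ10].

Let $\mathfrak s$ be the tame space of rapidly decreasing real sequences, with basis $(e_i)_{i\ge1}$ and norms $\|x\|_k=\sup_i i^k|x_i|$. Let $\vartheta:[0,1]\to[0,\pi/2]$ be smooth, equal to $0$ near $0$ and to $\pi/2$ near $1$. For $0<t<1$, put $n=\lfloor1/t\rfloor$ and evaluate $\vartheta$ at $1/t-n$. Let $P_t$ be the orthogonal projection onto the line spanned by $\cos\vartheta\,e_n+\sin\vartheta\,e_{n+1}$, and put
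$$A_te_i=\begin{cases}e_i,&i<n,\\ \sin\vartheta\,e_n-\cos\vartheta\,e_{n+1},&i=n,\\ -e_{i+1},&i>n.\end{cases}$$
The definitions match where $1/t$ is an integer. For $t\le0$, put $P_t=0$ and $A_t=1$. Then
$$A_t^*A_t=1,\qquad A_tA_t^*=1-P_t.$$

Let $B_t$ be one of $P_t$, $A_t-1$, $A_t^*-1$. For $t>0$ it is a tridiagonal matrix supported in indices $\ge n$, and the entries of $\partial_t^jB_t$ are $O(n^{2j})$. Hence
$$\|\partial_t^jB_tx\|_k\le Ct^2\|x\|_{k+2j+2}.$$
So all three families are tame smooth on $M=(-1,1)\times\mathfrak s$. The set
$$\mathcal R=\{(t,x):P_tx=x\}$$
is a curve for $t<0$ and a surface for $t>0$. It is not a manifold at the origin.

**Example 4.8 (Transversality at one point does not suffice).** Let $G=\mathfrak s$ act on $M$ by $\xi(t,x)=(t,x+A_t\xi)$. The map $(t,x)\mapsto A_t^*x\in G$ is equivariant, so the action is free and proper. The linearized action has a tame left inverse at every point. Thus all hypotheses of [DR18, Theorem 3.28] hold except the Riemannian one.

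The map $(t,x)\mapsto(t,P_tx)$ identifies $M/G$ with $\mathcal R$. The orbit of the origin has codimension one. A smooth slice there would therefore be a curve homeomorphic to a neighborhood of the origin in $\mathcal R$, which is impossible. So invertibility of $L_0$ alone is not enough in Theorem 4.4.

**Example 4.9 (Slices need not be linear).** Let $\mathbb Z/2$ act on $M$ by $(t,x)\mapsto(t,2P_tx-x)$. The slices at the origin are its invariant open neighborhoods, and the fixed point set is $\mathcal R$. So no slice is linear, and none satisfies (SL4). In particular, the conditions in parts (1) and (2) of Theorem 4.4 are different, and the retract in part (3) cannot be replaced by an open set.

## Appendix A. An iteration with quadratic error

The following is a variant of Hamilton's results on near-projections and on inverses with quadratic error [Ha82, Section III.3], and the method is his. We give a proof because equivariance requires the explicit limit formula with prescribed smoothing operators.

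**Proposition A.1.** *Let $X,Z$ be tame spaces, $U\subseteq X$ open and $\Phi:U\to Z$ tame smooth. Let $\Gamma(x):Z\to X$ and $Q(x):Z\times Z\to Z$ be tame smooth families of linear and bilinear maps, respectively, such that*
$$D\Phi(x)\Gamma(x)\Phi(x)=-\Phi(x)+Q(x)\big(\Phi(x),\Phi(x)\big).\tag{A.1}$$
*For any operators $\mathcal S_\theta$ on $X$ satisfying (3.1), consider the iteration*
$$x_{j+1}=x_j+\mathcal S_{\theta_j}\Gamma(x_j)\Phi(x_j).$$
*Let $U'$ be the set of $x_0$ for which the sequence stays in $U$, converges in $U$, and satisfies $\|\Phi(x_j)\|_n=O(\theta_j^{-\ell})$ for all $n,\ell$. Then $U'$ is an open neighborhood of $\Phi^{-1}(0)$, and $R(x_0)=\lim x_j$ is a tame smooth retraction of $U'$ onto $\Phi^{-1}(0)$.*

*Proof.* Zeros of $\Phi$ are fixed by the iteration, and $\Phi\circ R=0$. We must show that $U'$ is open and that $R$ is tame smooth.

**Step 1: estimates.** Fix $\bar x_0\in U'$ with limit $z$, and write $|x|_n=1+\|x\|_n$. Choose an integer $r\ge1$ which is at least the constant $d$ of (3.1) for both $X$ and $Z$. Put $s=3r$ and $N=\{x:\|x-z\|_s<\delta\}$. For $r$ large and $\delta$ small, $\overline N\subseteq U$, and tameness and homogeneity give, for all $x\in N$ and all $n$,
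$$\begin{aligned}
\|\Phi(x)\|_n+\|\Gamma(x)\Phi(x)\|_n&\le C|x|_{n+r},\\
\|A(x)u\|_n&\le C(\|u\|_{n+r}+|x|_{n+r}\|u\|_r)&&(A=\Gamma,\ D\Phi),\\
\|B(x)(u,u)\|_n&\le C(\|u\|_{n+r}+|x|_{n+r}\|u\|_r)\|u\|_r&&(B=Q,\ D^2\Phi).
\end{aligned}$$

Suppose that $x_J,\dots,x_j\in N$. The constants below do not depend on $J$, $j$ or $x_0$. Put
$$e_j=\Phi(x_j),\qquad \varepsilon_j=\|e_j\|_s,\qquad E_j=\Gamma(x_j)e_j,\qquad w_j=\mathcal S_{\theta_j}E_j.$$
For $n\ge r$, (3.1) gives
$$\|w_j\|_n\le C(\|e_j\|_{n+2r}+|x_j|_{n+2r}\varepsilon_j),\qquad \|w_j\|_r\le C\varepsilon_j,\qquad \|w_j\|_s\le C\theta_j^s\varepsilon_j.\tag{A.2}$$

It also gives $\|w_j\|_{n+r}\le C\theta_j^{2r}\|E_j\|_n\le C\theta_j^{2r}|x_j|_{n+r}$. We have $\prod_{i<j}\theta_i\le\theta_j^2$, and $C^j=O(\theta_j)$ for every $C$. So, with $c=8r+2$,
$$|x_j|_n\le C\theta_j^{c/2}|x_J|_n\qquad(n\ge2r).\tag{A.3}$$

If also $x_{j+1}\in N$, then (A.1) and Taylor's formula yield
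$$e_{j+1}=Q(x_j)(e_j,e_j)+D\Phi(x_j)(w_j-E_j)+\int_0^1(1-t)D^2\Phi(x_j+tw_j)(w_j,w_j)\,dt.$$
For $n\ge r$ and $k\ge0$, we have $\|w_j-E_j\|_n\le C\theta_j^{-k}|x_j|_{n+k+2r}$. Together with (A.2), this gives
$$\|e_{j+1}\|_n\le C\big(\|e_j\|_{n+s}+|x_j|_{n+s}\varepsilon_j\big)\varepsilon_j+C\theta_j^{-k}|x_j|_{n+k+s}|x_j|_{k+s}.\tag{A.4}$$

Smoothing in $Z$ gives $\|e_j\|_{2s}\le C\theta_j^{2s}\varepsilon_j+C\theta_j^{-k}|x_j|_{k+3s}$. Take $n=s$ in (A.4) and use (A.3). If $\varepsilon_j\le1$, we obtain
$$\varepsilon_{j+1}\le C|x_J|_{k+3s}^2\big(\theta_j^c\varepsilon_j^2+\theta_j^{c-k}\big).\tag{A.5}$$

**Step 2: openness and tameness.** Take $k=8c$. Choose $A_0$ with $|\bar x_j|_{k+3s}<A_0$ for all $j$. Let $U_0$ be the open set of those $x_0$ whose iterates $x_0,\dots,x_J$ lie in $U$ and satisfy
$$\|x_J-z\|_s<\delta/2,\qquad |x_J|_{k+3s}<A_0,\qquad \varepsilon_J<\theta_J^{-4c}.$$
For large $J$, it contains $\bar x_0$.

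We claim that, if $J$ is large enough, then $x_j\in N$ and $\varepsilon_j\le\theta_j^{-4c}$ for all $j\ge J$ and $x_0\in U_0$. Assume this up to $j$. By (A.2),
$$\sum_{i=J}^j\|w_i\|_s\le C\sum_{i\ge J}\theta_i^{s-4c}<\delta/2,$$
so $x_{j+1}\in N$. By (A.5),
$$\varepsilon_{j+1}\le2CA_0^2\theta_j^{-7c}\le\theta_j^{-6c}=\theta_{j+1}^{-4c}.$$
This proves the claim. Fix such a $J$.

From (A.3), (A.4) and $\|e_j\|_{n+s}\le C|x_j|_{n+s+r}$, we now get
$$\|e_{j+1}\|_n\le C\theta_j^{-3c}|x_J|_{n+k+s}=C\theta_{j+1}^{-2c}|x_J|_{n+k+s}.$$
By (A.2), it follows that
$$\|w_j\|_n\le C\theta_j^{-2c}|x_J|_{n+k+2s}\qquad(j>J,\ n\ge r).$$
The maps $x_0\mapsto x_J$ and $x_0\mapsto x_{J+1}$ are tame smooth, and $k+2s$ does not depend on $n$. Hence $R=x_{J+1}+\sum_{j>J}w_j$ converges on $U_0$ to a continuous tame map with values in $\overline N$.

It remains to check the decay for each fixed $x_0\in U_0$. If $\varepsilon_j=O(\theta_j^{-\ell})$ with $\ell\ge4c$, then (A.5) with some $k\ge2\ell$ gives
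$$\varepsilon_{j+1}=O(\theta_j^{c-2\ell})=O(\theta_{j+1}^{-7\ell/6}).$$
So $\varepsilon_j$ decays faster than every power of $\theta_j$. By (A.3) and (A.4) with large $k$, so does each $\|e_j\|_n$. Thus $U_0\subseteq U'$.

**Step 3: smoothness.** Differentiating (A.1) shows that the tangent maps $T\Phi$, $T\Gamma$, $TQ$ satisfy the same identity on $U\times X$. With the smoothing operators $\mathcal S_\theta\times\mathcal S_\theta$, their iteration is the tangent map of the original iteration.

If $x_0\in U'$, then $(x_0,0)$ lies in the corresponding set for the tangent system. That set is open by Step 2. Since the iteration is linear in the second variable, the set contains $U'\times X$. By Step 2, the derivatives of the iterates converge on $U'\times X$, uniformly on compact sets, to a continuous tame map. Passing to the limit in the fundamental theorem of calculus shows that $R$ is $C^1$, and that $TR$ is the limit map of the tangent system. By induction, $R$ is smooth and all its derivatives are tame. ∎
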